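\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\rad}{\mathrm{rad}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Convergence of the Multipolar Post-Minkowskian Expansion in Newman-Unti Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The multipolar post-Minkowskian metric outside an isolated source is a formal series in $G$, whose Newman-Unti form has been studied through order $G^2$. We treat all orders and all multipole couplings. We prove that the series converges when it is parametrized by finitely many radiative moments, which may be any smooth functions of time that are constant in the past. Up to any finite retarded time, it converges outside any given radius if $G$ is small, and for any $G$ if the radius is large. The sum is an exact vacuum solution with the prescribed waveform. More generally, for analytic data on an initial cone, the expansion in $1/r$ converges near null infinity for any news that is smooth in time and analytic in the angles. By contrast, the series at fixed canonical moments diverges for every massive radiating source, for almost every value of the constant that fixes the origin of retarded time. We also give the quadratic tail metric in closed form for every mass and current multipole.
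\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Two expansions underlie the theory of radiation from isolated systems. The first, in powers of $1/r$ along outgoing null cones, is due to Bondi, van der Burg, Metzner and Sachs~\cite{BMS} and, with an affine radius, to Newman and Unti (NU)~\cite{NU}. The second is the multipolar post-Minkowskian (MPM) expansion in powers of $G$~\cite{BD86,B87}. It covers the whole exterior of the source and is parametrized by canonical mass and current moments $M_L$, $S_L$. Both are formal series.

Blanchet, Comp\`ere, Faye, Oliveri and Seraj connected the two in~\cite{BCFOS1}. They found the NU metric at order $G$ for all multipoles, and at order $G^2$ for the coupling $M\times M_{ij}$. For this coupling they showed that the radial expansion has no logarithms, and that the result is best written with the radiative quadrupole moment. They later added the coupling $M_{ij}\times M_{kl}$~\cite{BCFOS2}. Mao and Zeng derived the leading asymptotic data at order $G^2$ for a general class of metrics~\cite{MZ}, and black-hole perturbations have recently been cast in NU or Bondi-type gauges~\cite{BH}. These calculations proceed order by order and leave open whether the series has a sum.

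The status of perturbation series in general relativity was examined by Damour and Schmidt, who related them to Taylor expansions of smooth families of solutions~\cite{DS}, and by Rendall~\cite{Rendall}. For stationary fields, convergence of multipole expansions is known~\cite{stat}. For radiative fields, Tafel solved the NU equations recursively in $1/r$ and pointed out that neither conditions for convergence nor an existence theorem were available for Bondi's data~\cite{Tafel}. The general existence theorem of Mars and S\'anchez-P\'erez solves the field equations to infinite order at null infinity~\cite{MSP}.

Standard characteristic theorems do not settle the question. The analytic one~\cite{Friedrich} needs analyticity in time, which a field that is first stationary and then radiates cannot have. The smooth ones~\cite{smooth} give the solution in the domain of dependence of the data, that is, \emph{before} the given outgoing cone. We need it \emph{after} that cone.

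Here we prove that both expansions converge. Theorem~\ref{th:bondi} gives an exact solution for Bondi data that are analytic in the angles and only smooth in time. Theorem~\ref{th:mpm}, our main result, states that the complete MPM series converges in NU gauge when the radiative moments are held fixed. Theorem~\ref{th:div} shows that convergence fails when the canonical moments are held fixed instead. Our tool is the method of majorant algebras of Lax and Wagschal~\cite{LW}. The linear prototype of the problem is Friedlander's reconstruction of a scalar wave from its radiation field~\cite{Friedlander}. What we add is a form of Einstein's equations that loses exactly one derivative in such algebras, and an expansion variable that reaches the near zone.

Section~\ref{sec:setup} reduces the field equations to an algorithm and shows that the MPM metric obeys it at every order. Section~\ref{sec:linear} solves the algorithm to first order in the waves and derives the tails $M\times M_L$ and $M\times S_L$. Section~\ref{sec:all} contains the three theorems, and Sec.~\ref{sec:concl} discusses their scope. The elementary estimates are collected in Appendices~\ref{app:maj} and~\ref{app:stat}.

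\subsection{Notation and conventions}

The speed of light is one, and $c$ denotes constants that may change from line to line. The NU coordinates are $(u,r,\theta^a)$ and we put $x=1/r$. A prime stands for $\p_x$, and a dot or a superscript $(p)$ for $u$-derivatives at fixed $x$. The stationary era is $u\leqslant0$. Multi-indices $L$, the unit vector $n^i$ and $e^i_a=\p_an^i$ are as in~\cite{BCFOS1}. Unlike there, the shear $C_{ab}$ and the aspects $m$, $N_a$ include their factors of $G$.

The unit sphere has metric $\gamma_{ab}$ and connection $D_a$. Angular brackets denote the symmetric $\gamma$-trace-free part. Tensors with one upper and one lower index are multiplied as matrices, and a hat removes their trace. On symmetric trace-free tensors we use $(\cD f)_{ab}=D_{\langle a}D^cf_{b\rangle c}$. On harmonics of degree $\ell$ and either parity, $\cD=-\frac12(\ell-1)(\ell+2)$.

Let $\|\cdot\|$ be a rotation-invariant Sobolev $H^2$ Hilbert norm for tensors on the sphere. It controls the supremum and obeys $\|fg\|\leqslant c\|f\|\|g\|$. With $\cL_i$ the Lie derivatives along the three rotation generators $\xi_i$, we define
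\begin{equation}
|f|_j=\max_{i_1,\dots,i_j}\|\cL_{i_1}\cdots\cL_{i_j}f\|\,,\qquad \|f\|_\sigma=\sum_{j\geqslant0}\frac{\sigma^j}{j!}|f|_j\,.
\end{equation}
If $f$ contains only degrees $\leqslant\ell$, then $|f|_{j+1}\leqslant\ell|f|_j$. Hence $\|f\|_\sigma$ is finite for every $\sigma$ when $f$ is a finite multipole sum. It is finite for some $\sigma>0$ when the multipoles decay exponentially, that is, when $f$ is analytic.

\section{From the MPM metric to a Newman-Unti hierarchy}\label{sec:setup}

\subsection{Field equations and Bondi data}

We write the NU metric as
\begin{subequations}\label{metric}
\begin{gather}
\dd s^2=-W\dd u^2-2\,\dd u\,\dd r+g_{ab}(\dd\theta^a-U^a\dd u)(\dd\theta^b-U^b\dd u)\,,\\
g_{ab}=r^2q_{ab}\,,\qquad q_{ab}=\omega^2h_{ab}\,,\qquad h_{ab}=\sqrt{1+\tfrac12\psi_{cd}\psi^{cd}}\;\gamma_{ab}+\psi_{ab}\,,
\end{gather}
\end{subequations}
with $\psi_{ab}$ trace-free. Then $\det h=\det\gamma$, and $\rho=r\omega$ is the areal radius. The spheres have null normals $\p_r$ and $\p_u-\frac12W\p_r+U^a\p_a$. Their extrinsic curvatures and torsion are
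\begin{equation}\label{chi}
\chi^a{}_b=\tfrac12g^{ac}\p_rg_{cb}\,,\quad
\uchi^a{}_b=\tfrac12g^{ac}\bigl(\p_u-\tfrac12W\p_r+\cL_U\bigr)g_{cb}\,,\quad
\eta_a=\tfrac12g_{ab}\p_rU^b\,.
\end{equation}
Let $\nabla$ and $K$ be the connection and Gauss curvature of $q_{ab}$. Put $\Theta=\tr\uchi$, $\Sigma=\frac12h^{-1}h'$ and $P^a{}_b=q^{ac}(\nabla_{(c}\eta_{b)}+\eta_c\eta_b)$. Then
\begin{equation}\label{kin}
\hat\chi=-x^2\Sigma\,,\qquad \tr\chi=2x-2x^2\frac{\omega'}{\omega}\,,\qquad \Theta=2\frac{\dot\omega}{\omega}-\frac W2\tr\chi+\nabla_aU^a\,.
\end{equation}
In vacuum we have the null structure equations
\begin{subequations}\label{EE}
\begin{align}
\p_r^2\rho&=-\tfrac12\rho\tr\hat\chi^2\,,\label{EEa}\\
\rho^{-2}\p_r(\rho^2\eta_a)&=\tfrac12\p_a\tr\chi-\nabla_b\hat\chi^b{}_a\,,\label{EEb}\\
\rho^{-2}\p_r(\rho^2\Theta)&=x^2(\tr P-K)\,,\label{EEc}\\
\rho^{-1}\p_r(\rho\hat\uchi)&=x^2\hat P-[\hat\chi,\hat\uchi]-\tfrac12\Theta\hat\chi\,,\\
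3g^{ab}\eta_a\eta_b-\tfrac12\p_r^2W&=x^2K+\tfrac12\Theta\tr\chi-\tr(\hat\chi\hat\uchi)\,.
\end{align}
\end{subequations}
The first four are $R_{rr}=0$, $R_{ra}=0$ and the two parts of $R_{ab}=0$, see e.g.~\cite{GJ}. The two sides of the last one are the sectional curvatures of the planes normal and tangent to the spheres, which coincide in a four-dimensional vacuum spacetime.

The boundary conditions, which also define the Bondi data, are
\begin{subequations}\label{bc}
\begin{gather}
\omega=1+\cO(x^2)\,,\qquad \psi=xC+\Phi\,,\qquad \Phi=\sum_{k\geqslant3}x^k\psi_k\,,\\
W=1-2x\bigl(m+\tfrac18C_{ab}\dot C^{ab}\bigr)+\cO(x^2)\,,\qquad g_{ua}=\tfrac12D^bC_{ab}+\tfrac23xN_a+\cO(x^2)\,.
\end{gather}
\end{subequations}
We rely on the classical formal result~\cite{BMS,NU}, stated in this gauge as Theorem~2.1 of~\cite{Tafel}. \emph{Given a smooth shear $C_{ab}(u,\theta)$ and smooth values of $m$, $N_a$ and all the $\psi_k$ at $u=0$, there is exactly one formal series in $x$ of the form \eqref{metric}, \eqref{bc} with these data and vanishing Ricci tensor.} Its coefficients are smooth, and its aspects obey~\cite{FN}
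\begin{subequations}\label{balance}
\begin{align}
\dot m&=\tfrac14D_aD_b\dot C^{ab}-\tfrac18\dot C_{ab}\dot C^{ab}\,,\\
\dot N_a&=D_am+\tfrac14D^b\bigl(D_aD^cC_{bc}-D_bD^cC_{ac}\bigr)+\tfrac14D_b(\dot C^{bc}C_{ca})+\tfrac12C_{ac}D_b\dot C^{bc}\,.
\end{align}
\end{subequations}

\subsection{Algorithm to integrate from null infinity}\label{sec:algo}

For $f=\cO(x^p)$, the solution of $(\p_x-p/x)g=f$ that is $\cO(x^{p+1})$ is
\begin{equation}
J_pf=x^p\int_0^x\dd\zeta\,\zeta^{-p}f(\zeta)\,,\qquad J_p\,x^k=\frac{x^{k+1}}{k+1-p}\,.
\end{equation}
Set $X=\omega\hat\uchi$ and $V=x^2(W-1)$. Using $\p_r=-x^2\p_x$, Eqs.~\eqref{EE} and the definition of $\eta_a$ integrate to
\begin{subequations}\label{algo}
\begin{align}
\omega&=1-\tfrac12J_0J_0\bigl(\omega\tr\Sigma^2\bigr)\,,\label{A1}\\
\omega^2\eta_a&=\tfrac12xD^bC_{ab}+x^2\nu_a+J_2\Bigl[\omega^2\bigl(\p_a(\omega'/\omega)-\nabla_b\Sigma^b{}_a\bigr)+\tfrac12D^bC_{ab}\Bigr]\,,\label{A2}\\
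U^a&=-2J_0\bigl(q^{ab}\eta_b\bigr)\,,\label{A3}\\
\omega^2\Theta&=-x+x^2\mu+J_2\bigl[\omega^2(K-\tr P)-1\bigr]\,,\label{A4}\\
X&=\tfrac12x\dot C-J_1\Bigl[[\Sigma,X]+\tfrac12\omega\Theta\Sigma+\omega\hat P\Bigr]\,,\label{A5}\\
V&=J_1J_1\Bigl[6q^{ab}\eta_a\eta_b-2K-2\bigl(x^{-1}-\omega'/\omega\bigr)\Theta-2\omega^{-1}\tr(\Sigma X)\Bigr]\,.\label{A6}
\end{align}
\end{subequations}
Comparison with~\eqref{bc} fixes the integration constants:
\begin{equation}
\mu=2m-\tfrac12D_aD_bC^{ab}\,,\qquad \nu_a=N_a-\tfrac14C_{ab}D_cC^{bc}\,.
\end{equation}
The definition of $\uchi$ gives $2h\hat\uchi=\dot h+\frac12x^2Wh'+\cL_Uh-hD_cU^c$. Its trace-free part is the evolution equation
\begin{subequations}\label{evol}
\begin{gather}
\bigl(\p_u+\tfrac12x^2\p_x-\tfrac12x\bigr)\Phi=\cF\,,\label{evola}\\
\cF_{ab}=\bigl(2\omega^{-1}hX-\cL_Uh+hD_cU^c\bigr)_{\langle ab\rangle}-\tfrac12V\psi'_{ab}-x\dot C_{ab}-\tfrac12x\psi_{ab}\,.\label{evolb}
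\end{gather}
\end{subequations}
Thus $\cF$ is computed on each cone from $\Phi$ and $d=(C,\dot C,\mu,\nu)$, with no further time derivative. We need two properties of this map.

\medskip\noindent
\textbf{(I)} \emph{For arbitrary $d$ and $\Phi=\cO(x^3)$, every step of~\eqref{algo} is defined, and $\cF=\cO(x^3)$.}

Write $|C|^2=C_{ab}C^{ab}$. Since $\gamma^{-1}h=e^{xC}+\cO(x^3)$, we have $\Sigma=\frac12C+\cO(x^2)$ and $\omega'/\omega=-\frac18x|C|^2+\cO(x^2)$. Moreover
\begin{equation}\label{divS}
\nabla_b\Sigma^b{}_a=\omega^{-2}D_b(\omega^2\Sigma^b{}_a)-\tfrac12\tr(\Sigma h^{-1}D_ah)=\tfrac12D^bC_{ab}-\tfrac18xD_a|C|^2+\cO(x^2)\,.
\end{equation}
So the bracket in~\eqref{A2} is $\cO(x^2)$. The same holds in~\eqref{A4}, because $K-1$ and $\tr P$ both equal $\frac12xD_aD_bC^{ab}+\cO(x^2)$. The brackets in~\eqref{A5} and~\eqref{A6} are then $\cO(x)$. Up to $\cO(x^3)$ we find
\begin{equation}
U_a=-\tfrac12x^2D^bC_{ab}\,,\qquad X=\tfrac12x\dot C+\tfrac14x^2\bigl(C-[C,\dot C]-2\cD C\bigr)\,,\qquad V=0\,.
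\end{equation}
To this accuracy $\cF$ is the trace-free part of $\frac12x^2(C\dot C+\dot CC)$, which vanishes for trace-free $2\times2$ matrices.

\medskip\noindent
\textbf{(II)} \emph{At fixed $d$, changing $\Phi$ by $\cO(x^k)$ with $k\geqslant3$ changes $\cF$ by $\cO(x^{k+1})$.}

Indeed, going down~\eqref{algo}, $\Sigma$ changes by $\cO(x^{k-1})$; $\eta$, $K$ and $P$ by $\cO(x^k)$; $\omega$, $U$, $\Theta$ and $X$ by $\cO(x^{k+1})$; and $V$ by $\cO(x^{k+2})$. We insert this in~\eqref{evolb} and use $X=\cO(x)$, $U=\cO(x^2)$, $V=\cO(x^3)$.

\subsection{The MPM metric and its radiative moments}\label{sec:mpm}

Consider an MPM metric with finitely many smooth canonical moments, all constant for $u\leqslant0$. The moments $M$, $M_i$, $S_i$ are constant at all times. The coefficient of $G^n$ is a retarded, rotationally covariant, $n$-linear functional of the moments, and so contains finitely many harmonics~\cite{BD86}.

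We use Blanchet's theorem~\cite{B87}. A formal transformation of the harmonic coordinates, starting with $\bar u=\tilde t-\tilde r-2GM\ln(\tilde r/\cP)$ for a constant $\cP$, leads to radiative coordinates $(\bar u,\bar x=1/\bar r,\bar\theta^a)$. In them, at every order in $G$, the Cartesian components of the perturbation are $\cO(\bar x)$, and $\bar x^2\dd s^2$ is smooth for $0\leqslant\bar x<\infty$.

From there the transformation of~\cite{BCFOS1} can be completed to all orders. The conditions $g^{uu}=g^{ua}=0$ are conformally invariant. At order $G^n$ they equate $\p_{\bar x}$ of the $n$th coefficients of $u$ and $\theta^a$ to known smooth functions. We integrate them with $u=\bar u$ and $\theta^a=\bar\theta^a$ at $\bar x=0$, which fixes the BMS frame.

Along the rays the affine parameter then obeys $\p_r=-\bar x^2[1+\alpha\bar x+\cO(\bar x^2)]\p_{\bar x}$ for some $\alpha(u,\theta)$, and $\rho-1/\bar x$ is smooth. The left side of~\eqref{EEa} is $-\alpha\bar x^2+\cO(\bar x^3)$ and the right side is $\cO(\bar x^3)$. Hence $\alpha=0$, and $r-1/\bar x$ is smooth, with no logarithm. We fix the origin of $r$ by $\omega'|_{x=0}=0$.

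Now $q_{ab}-\gamma_{ab}$, $U^a$ and $x^2W$ are smooth and vanish at $x=0$. The leading orders of~\eqref{EEb} and~\eqref{EEc} give $\eta_a=\frac12xD^bC_{ab}+\cO(x^2)$ and $\Theta=-x+\cO(x^2)$, so $W=1+\cO(x)$ by~\eqref{kin}. A term $x^2\psi_2$ in $\psi$ would add $xD^b\psi_{2\,ab}$ to~\eqref{divS}, which the next order of~\eqref{EEb} forbids. Since $\cD$ is injective, $\psi_2=0$. Therefore the MPM metric satisfies~\eqref{bc}--\eqref{evol} at every order in $G$. The equations hold between smooth functions on $0\leqslant x<\infty$, the series for $\Phi$ being for now only a Taylor expansion.

The radiative moments with $\ell\geqslant2$ are defined by
\begin{equation}\label{shear}
C_{ab}=4G\,e^i_{\langle a}e^j_{b\rangle}\sum_{\ell\geqslant2}\frac{n_{L-2}}{\ell!}\,\frac{\dd^\ell}{\dd u^\ell}\Bigl[M^\rad_{ijL-2}-\frac{2\ell}{\ell+1}\varepsilon_{ipq}n_pS^\rad_{jqL-2}\Bigr]
\end{equation}
and by their equality with the canonical moments for $u\leqslant0$. The relations $M_L^\rad=M_L+\cO(G)$ and $S_L^\rad=S_L+\cO(G)$ involve finitely many multipoles at each order, and can be inverted as formal series. Substituting the inverse gives the \emph{MPM series at fixed radiative moments}. Its coefficient of order $G^n$ is $n$-linear in $M$, $M_i$, $S_i$, $M_L^\rad$, $S_L^\rad$, and its shear is exactly linear in $G$. The quadratic results of~\cite{BCFOS1} are presented in this form.

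\section{Newman-Unti metric to linear order in the waves}\label{sec:linear}

\subsection{Recursion to all orders in the mass}

The Schwarzschild metric has $\psi=0$, $\Theta=-x+2GMx^2$ and $V=-2GMx^3$. We linearize~\eqref{algo} around it. A term $x^k\psi_k$ with $k\geqslant3$ produces
\begin{subequations}
\begin{gather}
\eta_a=-\frac{k\,x^k}{2(k-2)}D^b\psi_{k\,ab}\,,\qquad U_a=\frac{k\,x^{k+1}}{(k-2)(k+1)}D^b\psi_{k\,ab}\,,\\
X=x^{k+1}\Bigl[\frac14+\frac{\cD}{2(k-2)}-\frac{k\,GMx}{2(k+1)}\Bigr]\psi_k\,,\\
\cF=x^{k+1}\Bigl[-\frac{(k-1)\cD}{(k-2)(k+1)}+\frac{k^2\,GMx}{k+1}\Bigr]\psi_k\,.
\end{gather}
\end{subequations}
In particular, the derivative of $\cF$ with respect to $\Phi$ at flat space is
\begin{equation}\label{Lambda}
\Lambda=-\tfrac13(2J_0+J_3)\,\cD\,.
\end{equation}
It will matter that $\Lambda$ carries two angular derivatives and has no other term.

The shear and the aspects contribute $x^3(\frac13D_{\langle a}N_{b\rangle}+\frac12GMC_{ab})$ to $\cF$. For a harmonic of degree $\ell$, put $\psi_{k+1}=\frac{k-1}{k+1}f_k$ with $k\geqslant2$. Then~\eqref{evol} becomes
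\begin{equation}\label{rec}
\dot f_{2\,ab}=D_{\langle a}N_{b\rangle}+\tfrac32GMC_{ab}\,,\qquad
\dot f_{k+1}=\frac{(\ell-k)(\ell+k+1)}{2(k+1)}f_k+GM\,\frac{k^2-4}{k+1}f_{k-1}\,,
\end{equation}
where the last term is absent for $k=2$. The second relation is the familiar recursion of the Regge-Wheeler equation, here valid for both parities. The other components follow from~\eqref{A3} and~\eqref{A6}, in agreement with~\cite{Tafel}:
\begin{subequations}\label{others}
\begin{align}
g_{ua}&=\frac12D^bC_{ab}+\frac{2N_a}{3r}-\sum_{k\geqslant3}\frac{k\,D^b\psi_{k\,ab}}{(k-2)(k+1)\,r^{k-1}}\,,\\
g_{uu}&=-1+\frac{2m}{r}-\frac{D^aN_a}{3r^2}+\sum_{k\geqslant3}\frac{D^aD^b\psi_{k\,ab}}{(k-2)(k+1)\,r^k}\,.
\end{align}
\end{subequations}
The constant $M$ drops out of the balance laws~\eqref{balance}. So for all couplings $M^n\times M_L$ and $M^n\times S_L$, the aspects $m$ and $N_a$ keep their linear form with radiative moments in place of canonical ones. This is the statement conjectured for $n=1$ in~\cite{BCFOS1}.

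\subsection{Tails of arbitrary multipoles}\label{sec:tails}

Fix $\ell\geqslant2$ and a parity. Write the corresponding term of~\eqref{shear} as $C=\varsigma A^{(\ell)}$, where
\begin{equation}
A_{ab}=\frac{4G}{\ell!}\,e^i_{\langle a}e^j_{b\rangle}n_{L-2}\times
\begin{cases}M^\rad_{ijL-2}\,,&\varsigma=+1\,,\\[2pt] \frac{2\ell}{\ell+1}\varepsilon_{ipq}n_pS^\rad_{jqL-2}\,,&\varsigma=-1\,.\end{cases}
\end{equation}
Let $a_k=\frac{(\ell+k)!}{2^kk!(\ell-k)!}$ for $k\leqslant\ell$, and $a_k=0$ otherwise. The linear aspect of~\cite{BCFOS1} satisfies $D_{\langle a}N_{b\rangle}=a_2A_{ab}^{(\ell-1)}$.

Suppose first that $A=0$ for $u\leqslant0$, and let negative superscripts denote antiderivatives from $u=0$. Then~\eqref{rec} is solved by $f_k=a_kA^{(\ell-k)}+GMb_kA^{(\ell-k+1)}+\cO(M^2)$, provided that
\begin{equation}
b_2=\tfrac32\varsigma\,,\qquad b_{k+1}=\frac{(\ell-k)(\ell+k+1)}{2(k+1)}b_k+\frac{k^2-4}{k+1}a_{k-1}\,.
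\end{equation}
Since $a_{\ell-1}=a_\ell=(2\ell-1)!!$, this gives
\begin{subequations}
\begin{gather}
b_k=a_k\biggl[\frac{3\varsigma}{2a_2}+\sum_{j=2}^{k-1}\frac{j^2-4}{j+1}\,\frac{a_{j-1}}{a_{j+1}}\biggr]\qquad(2\leqslant k\leqslant\ell)\,,\\
b_{\ell+1}=\frac{\ell^2-4}{\ell+1}(2\ell-1)!!\,,\qquad
b_{\ell+2+p}=\frac{(-1)^p(p+1)!\,(2\ell+2+p)!}{2^{\ell+1+p}\,(\ell+2+p)!}\qquad(p\geqslant0)\,.
\end{gather}
\end{subequations}
We insert $A^{(-1-p)}=\int_0^\infty\dd z\,z^pA(u-z)/p!$ and sum over $p$, for $r>u/2$. The result is
\begin{align}\label{tail}
\psi={}&\frac{\varsigma A^{(\ell)}}{r}+\sum_{k=2}^{\ell+1}\frac{k-1}{k+1}\,\frac{a_kA^{(\ell-k)}+GMb_kA^{(\ell-k+1)}}{r^{k+1}}\nonumber\\
&+\frac{GM}{r^{\ell+3}}\int_0^{\infty}\dd z\,\cK_\ell\Bigl(\frac z{2r}\Bigr)A(u-z)+\cO(M^2)\,,
\end{align}
with the rational kernel
\begin{equation}
\cK_\ell(t)=\Pi_\ell\Bigl(t\frac{\dd}{\dd t}\Bigr)\frac1{1+t}\,,\qquad
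\Pi_\ell(p)=\frac{(p+1)(p+\ell+1)}{2^{\ell+1}}\prod_{j=\ell+4}^{2\ell+2}(p+j)\,.
\end{equation}
The formula extends to all $r>0$, because every MPM coefficient is analytic in $r$ (Sec.~\ref{sec:sum}).

It also holds for constant $A$, and hence for any past value. In that case the only term of order $M$ is $f_{\ell+1}$, by dimensional analysis, and $\dot f_{\ell+2}=0$ gives $f_{\ell+1}=GM\frac{(\ell-1)(\ell+3)}{\ell+1}a_\ell A$. This agrees with~\eqref{tail}, since
\begin{equation}
\int_0^\infty\dd t\,\cK_\ell(t)=\lim_{p\to-1}\frac{\Pi_\ell(p)}{p+1}=\frac{\ell\,(2\ell+1)!!}{2(\ell+1)(\ell+2)}\,.
\end{equation}

By~\eqref{others}, the kernel acting on $D^aD^bA_{ab}$ in $g_{uu}$ is obtained by dividing $\Pi_\ell$ by its factor $(p+\ell+1)(p+\ell+4)$. The kernel acting on $D^bA_{ab}$ in $g_{ua}$ needs a further factor $-(p+\ell+3)$. For $\ell=2$ the kernels in $\psi$, $g_{uu}$ and $g_{ua}$ are
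\begin{equation}
\frac{9+8t+2t^2}{4(1+t)^4}\,,\qquad \frac1{8(1+t)^2}\,,\qquad -\frac{5+3t}{8(1+t)^3}\,.
\end{equation}
They reproduce the three tail integrals that~\cite{BCFOS1} obtained from the harmonic metric, which is an independent check of the algorithm.

Equation~\eqref{tail} also shows where a radial expansion can converge. Let $A$ vanish for $u\leqslant0$, with support starting at $u=0$. The numbers $\int_0^u\dd z\,z^pA(u-z)$ are the Laurent coefficients of $\int_0^u\dd z\,A(u-z)/(\zeta-z)$. This function of $\zeta$ jumps across the real axis at points arbitrarily close to $u$. Hence the $1/r$ expansion of~\eqref{tail} converges for $r>u/2$ and diverges for $r<u/2$.

\section{Newman-Unti metric to all orders}\label{sec:all}

\subsection{Convergence for general Bondi data}\label{sec:bondi}

Take Bondi data on $0\leqslant u\leqslant T$ such that $\sup_u\|\p_u^pC\|_\sigma<\infty$ for every $p$. For a length $R>0$, define
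\begin{equation}
\epsilon=\biggl[\frac{\|C\|_\sigma+\|m\|_\sigma}{R}+\frac{\|N\|_\sigma}{R^2}+\sum_{k\geqslant3}\frac{\|\psi_k\|_\sigma}{R^k}\biggr]_{u=0}\,,\qquad \beta=\sup_u\|\dot C\|_\sigma\,.
\end{equation}

\begin{theorem}\label{th:bondi}
Choose positive constants $\tau,\sigma,\epsilon_0,\beta_0$ in either of two ways:
\begin{itemize}
\item[(a)] $\tau$ arbitrary, then $\sigma$ large enough, then $\epsilon_0$ and $\beta_0$ small enough;
\item[(b)] $\sigma$ and $\beta_0$ arbitrary, then $\tau$ and $\epsilon_0$ small enough.
\end{itemize}
If $T\leqslant\tau R$, $\epsilon\leqslant\epsilon_0$ and $\beta\leqslant\beta_0$, the formal NU solution is the expansion of an exact vacuum solution. The fields $q_{ab}$, $r^2U^a$ and $W$ are smooth, and holomorphic in $r$ up to and including $r=\infty$, on
\begin{equation}\label{domain}
0\leqslant u\leqslant T\,,\qquad |r+u/4|>u/4+3R\,.
\end{equation}
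Their $1/r$ expansions converge for $|r|>u/2+3R$. If the data depend holomorphically on a parameter, with uniform bounds, then so do the solution and all its derivatives.
\end{theorem}

The domain~\eqref{domain} contains every real $r>3R$. Case (b) needs no smallness of the data: if $\epsilon$ is finite for one $R$, its hypotheses hold for all large $R$. We prove the theorem in four steps, in units where $R=1$.

\paragraph{Step 1: function spaces.}
By Sec.~\ref{sec:tails}, a series in $x$ cannot reach the region $r<u/2$. We expand instead in
\begin{equation}
y=\frac1{r+b}\,,\qquad b=\frac u2-\frac T4\,,\qquad\text{so that}\qquad x=\frac yE\,,\quad E=1-by\,.
\end{equation}
This variable is constant along the ingoing rays of flat space, and $\p_u|_y=\p_u|_x+\frac12x^2\p_x$. Equation~\eqref{evola} reads $\p_u|_y(E\Phi)=E\cF$, or
\begin{equation}\label{fixed}
\Phi=\mathcal M(\Phi)\equiv E^{-1}\Bigl[(E\Phi)_{u=0}+\int_0^u\dd u'\,E\,\cF(\Phi,d)\Bigr]\,.
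\end{equation}
Here the first term is given, and both terms are taken at fixed $y$.

Consider complex series $f=\sum_{k\geqslant0}f_k(u,\theta)y^k$ whose coefficients are smooth on the sphere and continuous in $u$. For each $u$ we form power series in two auxiliary variables $Y$ and $s$:
\begin{subequations}
\begin{gather}
[f]=\sum_{k,j}|f_k(u)|_j\,Y^k\frac{s^j}{j!}\,,\qquad \varphi_i(Z)=\sum_{n\geqslant0}(n+1)^{i-4}Z^n\,,\\
Z=\kappa\frac uT+\Bigl(2+\frac T4\Bigr)Y+\frac{2s}{\sigma}\,,\qquad \kappa=\frac1{6+\tau}\,.
\end{gather}
\end{subequations}
Write $\ll$ for coefficientwise inequality. For an integer $i\geqslant0$, let $\cB_i$ be the Banach space of those $f$ with $[f]\ll c\,\varphi_i(Z)$ for all $u$, the norm being the least such $c$. The spaces increase with $i$, which counts derivatives. Appendix~\ref{app:maj} proves the following rules.

\begin{lemma}\label{lem}
These bounds hold with constants independent of $\sigma$ and of $T\leqslant\tau$.
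\begin{itemize}
\item[(i)] Products are bounded from $\cB_i\times\cB_j$ to $\cB_{i+j}$, and to $\cB_j$ if $i\leqslant\min(j,2)$.
\item[(ii)] $\|f\|_{\cB_0}\leqslant c\sup_u\sum_k\|f_k\|_{3\sigma/4}\,(1+T/4)^{-k}$. In particular $x$, $E$ and $E^{-1}$ are bounded in $\cB_0$.
\item[(iii)] The derivative $\p_x$, and division by $x$ of a series that is $\cO(x)$, are bounded from $\cB_i$ to $\cB_{i+1}$. So is $D_a$, with norm at most $c/\sigma$.
\item[(iv)] On series that are $\cO(x^p)$, $J_p$ is bounded from $\cB_{i+1}$ to $\cB_i$. The integral $\int_0^u\dd u'$ at fixed $y$ maps $\cB_{i+1}$ to $\cB_i$ with norm at most $cT$.
\end{itemize}
\end{lemma}

From now on constants may depend on $\sigma$ and $\beta_0$, unless we say otherwise. Since $|b|\leqslant T/4$, the majorant $Y/(1-|b|Y)$ of $x$ is at most $1$ at $Y=(1+T/4)^{-1}$. So (i) and (ii) give $\|(E\Phi)_{u=0}\|_{\cB_0}\leqslant c\epsilon$. By~\eqref{balance}, $\mu$ and $\nu_a$ are built from the data by products, time integrals and at most three angular derivatives. The derivatives are absorbed in passing from $\sigma$ to $3\sigma/4$. Thus, for $\epsilon\leqslant1$,
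\begin{equation}\label{databound}
\|C\|_{\cB_0}\leqslant c(\epsilon+T\beta)\,,\qquad \|d\|_{\cB_0}\leqslant c(\epsilon+\beta)\,.
\end{equation}

\paragraph{Step 2: the algorithm loses one derivative.}
Let $C$ and $\Phi=\cO(y^3)$ have $\cB_0$ norms below a small number $\delta$. We go through~\eqref{algo} with Lemma~\ref{lem}, using that $\cB_0$, $\cB_1$ and $\cB_2$ are algebras. Property (I) supplies the orders of vanishing needed by the $J_p$.
\begin{enumerate}
\item The binomial series gives $h^{\pm1}\in\cB_0$. Then $\Sigma\in\cB_1$, with norm $\cO(\delta)$.
\item Equation~\eqref{A1} is solved by a Neumann series in $\cB_0$, with $\omega-1=\cO(\delta^2)$. Hence $\omega^{\pm1},q^{\pm1}\in\cB_0$, the tensor $\nabla-D$ is in $\cB_1$, and $K\in\cB_2$.
\item The bracket in~\eqref{A2} is in $\cB_2$. Hence $\eta\in\cB_1$, $U\in\cB_0$ and $P\in\cB_2$.
\item Equation~\eqref{A4} gives $\Theta\in\cB_1$, and so $\Theta/x\in\cB_2$.
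\item The map $X\mapsto J_1[\Sigma,X]$ has norm $\cO(\delta)$ on the series in $\cB_1$ that are $\cO(x)$. A Neumann series solves~\eqref{A5} and gives $X\in\cB_1$.
\item The bracket in~\eqref{A6} is in $\cB_2$. Hence $V\in\cB_0$.
\item Every term of~\eqref{evolb} is now in $\cB_1$.
\end{enumerate}
We have used only bounded multilinear maps and uniformly convergent series of them. Therefore
\begin{equation}\label{holo}
(\Phi,d)\longmapsto(q,U,V,\cF)\in\cB_0\times\cB_0\times\cB_0\times\cB_1
\end{equation}
is holomorphic, and bounded when $\dot C$, $\mu$ and $\nu$ are bounded. These three need not be small. The bounds are uniform in $T\leqslant\tau$. Cauchy's estimates give the same for the derivatives of the map, where $C$ and $\Phi$ have norms at most $\delta/2$.

\paragraph{Step 3: contraction.}
By (I) and Lemma~\ref{lem}(iv), $\mathcal M$ takes values in the closed subspace of $\cB_0$ of series that are $\cO(y^3)$.

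In case (a), we have $\cF(0,0)=0$, and the $\Phi$-derivative of $\cF$ there is~\eqref{Lambda}. Its contribution to the derivative of $\mathcal M$ has norm at most $c/\sigma^2$, where $c$ depends only on $\tau$. Fix $\sigma$ so that this is below $\frac14$. Then
\begin{equation}
\|\mathcal M(0)\|_{\cB_0}\leqslant c(\epsilon+\beta)\,,\qquad \|\dd\mathcal M(\Phi)\|\leqslant\tfrac14+c\bigl(\|\Phi\|_{\cB_0}+\epsilon+\beta\bigr)\,.
\end{equation}
For small $\epsilon_0$ and $\beta_0$, $\mathcal M$ is thus a contraction of a small ball into itself.

In case (b), use the spaces and constants that belong to $\tau=1$. For small $\epsilon$ and $T$, Eq.~\eqref{databound} gives $\|C\|_{\cB_0}\leqslant\delta/2$, and $d$ is bounded. On the ball of radius $\delta/2$ we get $\|\mathcal M(\Phi)\|_{\cB_0}\leqslant c(\epsilon+T)$ and $\|\dd\mathcal M(\Phi)\|\leqslant cT$. Again $\mathcal M$ is a contraction.

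By (II), two formal solutions of~\eqref{fixed} that agree up to $\cO(y^k)$ agree up to $\cO(y^{k+1})$. The fixed point is therefore the classical formal solution, re-expanded in $y$.

\paragraph{Step 4: smoothness and domain.}
The union $\cB_\infty$ of the $\cB_i$ is an algebra, stable under the operations in~\eqref{algo}. All time derivatives of $d$ belong to it. Suppose that the $u$-derivatives of $\Phi$ at fixed $x$ belong to it up to order $p$, and differentiate~\eqref{algo} successively up to $p$ times.

Each step is explicit except~\eqref{A1} and~\eqref{A5}. For the highest derivative $f$, these read $f=Qf+g$, where $g\in\cB_\infty$ and $Q=-\frac12J_0J_0\tr\Sigma^2$ or $Q=-J_1[\Sigma,\cdot\,]$. Either $Q$ maps $\cB_{i+1}$ into $\cB_i$ and is a contraction on $\cB_1$. So $f=\sum_nQ^ng$ lies in $\cB_\infty$. Hence $\p_u^p\cF\in\cB_\infty$, and~\eqref{evola} gives $\p_u^{p+1}\Phi\in\cB_\infty$. By induction all derivatives of $q$, $U$ and $V$ are in $\cB_\infty$, with bounds that depend only on those of the data.

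At $Y=(3+T/4)^{-1}$ and $s=0$ we have $Z\leqslant1-\kappa$. All these series therefore converge uniformly on
\begin{equation}\label{disc}
0\leqslant u\leqslant T\,,\qquad |r+u/2-T/4|\geqslant3+T/4\,.
\end{equation}
The sums are smooth, and holomorphic in $y$. So are $r^2U^a$ and $W=1+r^2V$, since $U=\cO(y^2)$ and $V=\cO(y^3)$. For real data and real $r$ the metric is Lorentzian, because $h$ is positive and $\omega$ is invertible. Its Ricci tensor is meromorphic in $y$ with vanishing expansion at $y=0$, and so vanishes.

The same argument applies with $T$ replaced by any $T'\leqslant T$. At fixed $u$ the domains~\eqref{disc} are nested, and the solutions on them have the same expansion at infinity, so they agree. Taking $T'$ close to $u$ covers~\eqref{domain}, which contains $|r|>u/2+3$. Finally, each formal coefficient is holomorphic in any parameter on which the data depend holomorphically. Uniform convergence passes this on to the sums and their derivatives. \hfill$\square$

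\subsection{The stationary past}\label{sec:past}

To apply Theorem~\ref{th:bondi} to the MPM metric we must control its data at $u=0$. We need the joint dependence on $G$ and $r$ in NU gauge, so we give a direct argument rather than invoke~\cite{stat}. Let $\ell_0\geqslant1$ bound the degrees of the moments, and write $\Phi=\sum G^nx^k\psi_{n,k}$ for $u\leqslant0$. We claim that for all $\sigma,R>0$ there is $G_1>0$ such that
\begin{equation}\label{statconv}
\sum_{n,k}G_1^nR^{-k}\|\psi_{n,k}\|_\sigma<\infty\,.
\end{equation}

Say that a term has type $(k,\ell)$ if it is $x^k$ times a harmonic of degree $\ell$. A dimensionless stationary term built from $n$ moments of degrees $\ell_1,\dots,\ell_n$ has
\begin{equation}\label{count}
k=n+\sum\ell_i\,,\qquad \ell\leqslant\sum\ell_i\,.
\end{equation}
This is dimensional analysis and addition of angular momenta, as in~\cite{BD86,BCFOS1}. The arbitrary length scales of the MPM construction enter only through logarithms and do not affect the count. In particular $C=0$ for $u\leqslant0$, while $\mu$ and $\nu_a$ are exactly linear in $G$.

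Split $\Phi=G\Phi_1+\Psi$ with $\Psi=\cO(G^2)$. The terms of $\Phi_1$, $x\mu$ and $x^2\nu_a$ obey $k-\ell=1\geqslant k/(\ell_0+1)$. By~\eqref{count}, the terms of $\Psi$ obey
\begin{equation}\label{cone}
k-\ell\geqslant\max\Bigl(2,\frac k{\ell_0+1}\Bigr)\,.
\end{equation}
We use the time-independent version of the spaces $\cB_i$, with $y=x$ and $Z=2Y+2s/\sigma$. Let $\mathcal S\subset\cB_0$ be the closed subspace of symmetric trace-free tensors that satisfy~\eqref{cone}.

At orders $G^2$ and higher, Eq.~\eqref{evol} reads
\begin{equation}\label{stateq}
\mathcal A\Psi=\mathcal N(G\Phi_1+\Psi,\mu,\nu)\,,\qquad \mathcal A=\tfrac12(x^2\p_x-x)-\Lambda\,,
\end{equation}
where $\mathcal N$ is $\cF$ minus its linear part. The algorithm is covariant under rotations and changes of the unit of length. So each term of $\mathcal N/x$ comes from at least two factors, whose values of $k$ add and whose degrees at most add. Hence $\mathcal N/x$ satisfies~\eqref{cone} whenever $\Psi\in\mathcal S$.

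By~\eqref{Lambda}, $\mathcal A$ multiplies a term of type $(k,\ell)$ by $x\lambda_{k\ell}$. Under~\eqref{cone},
\begin{equation}\label{eig}
\lambda_{k\ell}=\frac{(k-1)(k+\ell)(k-\ell-1)}{2(k+1)(k-2)}\geqslant\frac{k-\ell}4\geqslant\frac k{4(\ell_0+1)}\,.
\end{equation}
Appendix~\ref{app:stat} deduces that $\mathcal A^{-1}$ is bounded from $\cB_1$ to $\mathcal S$ on such sources. By~\eqref{holo}, $\mathcal A^{-1}\mathcal N$ is then a holomorphic function of $(G,\Psi)\in\mathbb C\times\mathcal S$ near the origin, where it vanishes to second order.

The implicit function theorem gives a holomorphic solution $\Psi(G)$ of~\eqref{stateq}. Its Taylor coefficients satisfy the same recursion as the MPM ones, and $\mathcal A$ is injective on $\mathcal S$, so the two coincide. Evaluating the majorants at $Y=1/8$ and $s=\sigma/8$ gives~\eqref{statconv} with $(R,\sigma)$ replaced by $(8,\sigma/8)$. The unit of length and $\sigma$ are arbitrary, so the claim follows.

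\subsection{Convergence at fixed radiative moments}\label{sec:sum}

\begin{theorem}\label{th:mpm}
Let constants $M$, $M_i$, $S_i$ and finitely many smooth moments $M_L^\rad(u)$, $S_L^\rad(u)$ be given, independent of $G$ and constant for $u\leqslant0$. Let $T>0$. Choose $r_0>0$ and $G_0>0$ in either of two ways:
\begin{itemize}
\item[(a)] $r_0$ arbitrary, then $G_0$ small enough;
\item[(b)] $G_0$ arbitrary, then $r_0$ large enough.
\end{itemize}
For $|G|<G_0$, the MPM series of $g_{uu}$, $g_{ua}$ and $r^{-2}g_{ab}$ at fixed radiative moments converge absolutely and uniformly on $u\leqslant T$, $r\geqslant r_0$, together with all their derivatives in $(u,x,\theta^a)$. The sum is an exact vacuum metric with smooth null infinity. It is stationary for $u\leqslant0$, its shear is~\eqref{shear}, and its $1/r$ expansion converges for $r>r_0+\frac12\max(u,0)$.
\end{theorem}

\begin{proof}
Put $R=r_0/4$. Take as data the shear~\eqref{shear} and the stationary values of Sec.~\ref{sec:past}.

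In case (a), let $\tau=T/R$ and take $\sigma$ from Theorem~\ref{th:bondi}(a). The shear is a finite multipole sum, so $\beta=\cO(G)$. By~\eqref{statconv}, also $\epsilon=\cO(G)$. Theorem~\ref{th:bondi}(a) thus applies on a complex disc $|G|\leqslant G_0$.

In case (b), take $\sigma=1$. Then $\beta$ is bounded on $|G|\leqslant G_0$. Since $k\geqslant n$ in~\eqref{statconv}, multiplying $R$ by $\lambda\geqslant1$ reduces each term at least as much as dividing $G$ by $\lambda$. So $\epsilon\to0$ uniformly on the disc as $R\to\infty$, and Theorem~\ref{th:bondi}(b) applies for large $R$.

In both cases we obtain exact solutions that are holomorphic in $G$. Their Taylor series in $G$ converge with all derivatives on the compact set $0\leqslant u\leqslant T$, $0\leqslant x\leqslant1/r_0$. It remains to show that the Taylor coefficients equal the MPM coefficients as functions, and not just to all orders in $x$.

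Both series satisfy~\eqref{balance}--\eqref{evol}, with the same shear and initial values, and so with the same $d$. Suppose they agree below order $G^n$. The difference $\delta\Phi$ at that order is smooth, is $\cO(x^3)$, vanishes at $u=0$, and obeys~\eqref{evola} with right side $\Lambda\,\delta\Phi$. Any harmonic component $f$ of $x^{-3}\delta\Phi$, of degree $\ell$, therefore satisfies
\begin{equation}
\bigl(\p_u+\tfrac12x^2\p_x+x\bigr)f=\frac{(\ell-1)(\ell+2)}6\int_0^x\dd\zeta\,\Bigl(1+\frac{2\zeta^3}{x^3}\Bigr)f(u,\zeta)\,.
\end{equation}
Followed backwards in $u$, the characteristics move to smaller $x$. Hence $F(u)=\sup_{x\leqslant1/r_0}|f|$ obeys $F(u)\leqslant c\int_0^uF$, and Gronwall's lemma gives $F=0$. The other fields then agree by~\eqref{algo}, which completes the induction. For $u\leqslant0$ each coefficient equals its value at $u=0$, so the convergence extends to that region.
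\end{proof}

Since $r_0$ is arbitrary in case (a), we obtain a statement about each order separately. For $u\geqslant0$, every NU coefficient, for every multipole coupling, is holomorphic in $r$ on $|r+u/4|>u/4$. In particular it is analytic on $r>0$, and its $1/r$ expansion converges for $r>u/2$. Section~\ref{sec:tails} shows that the bound $u/2$ is attained already at order $G^2$.

\subsection{Divergence at fixed canonical moments}

Now hold the canonical moments fixed, so that $C=\sum_{n\geqslant1}G^nC_n$. Replacing the constant $\cP$ of Sec.~\ref{sec:mpm} by $\cP e^\lambda$ amounts to the time translation $u\to u+2GM\lambda$. Let $C_n^{[\lambda]}$ be the coefficients of the shear in the translated frame.

\begin{theorem}\label{th:div}
Suppose that $M\neq0$ and that $C_1$ does not vanish identically on $[0,T]\times S^2$. For almost every real $\lambda$, there is no $G\neq0$ for which $\sum_nG^nC_n^{[\lambda]}$ converges uniformly on $[0,T]\times S^2$.
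\end{theorem}

\begin{proof}
Expanding $C(u-2GM\lambda)$ in $G$ gives
\begin{equation}\label{shift}
C_{n+1}^{[\lambda]}=\sum_{j=0}^n\frac{(-2M\lambda)^j}{j!}\,\p_u^jC_{n+1-j}\,.
\end{equation}
Uniform convergence for some $G\neq0$ implies that, for some integer $H$, $\sup|C_{n+1}^{[\lambda]}|\leqslant H^n$ for all $n\geqslant1$. The set $I_H$ of such $\lambda$ is closed. It suffices to show that it has measure zero, so suppose its measure is at least $w>0$.

By a theorem of P\'olya~\cite{Polya}, a real monic polynomial of degree $n\geqslant1$ has modulus at most $t^n$ only on a set of real numbers of measure at most $4t$. Apply this to each orthonormal component of~\eqref{shift}, at each point $(u,\theta)$. It bounds the coefficient of $\lambda^n$:
\begin{equation}
\frac{|2M|^n}{n!}\,|\p_u^nC_1|\leqslant\Bigl(\frac{4H}w\Bigr)^n\qquad\text{on }[0,T]\times S^2\,.
\end{equation}
Thus $C_1$ is analytic in $u$ on $[0,T]$. It vanishes to all orders at $u=0$, and so vanishes identically, a contradiction.
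\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

Written in NU coordinates and in terms of radiative moments, the MPM series converges to an exact radiating spacetime. The metrics computed in~\cite{BCFOS1,BCFOS2} supply its first terms. The series at fixed canonical moments is obtained by substituting into this convergent expansion the formal relation between the two sets of moments. The divergence in Theorem~\ref{th:div} therefore comes from that relation. It expands a $G$-dependent time delay in derivatives of functions that cannot be analytic.

The results have three limitations. The constants $G_0$ and $r_0$ depend on $T$ and on the moments, and we have no estimate that is uniform as $T\to\infty$. Theorem~\ref{th:mpm} concerns finitely many radiative moments; infinitely many are covered by Theorem~\ref{th:bondi} when the data have finite analytic norms. Finally, the solutions are exterior vacuum fields, and we have not matched them to a material source. It would be interesting to extend the method to scattering initial states, for which logarithms of $r$ are expected.

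\appendix

\section{Majorant estimates}\label{app:maj}

We prove Lemma~\ref{lem}. An inequality $\ll$ between series in $Z$ implies the same between the resulting series in $(Y,s)$, since $Z$ has nonnegative coefficients and constant term below $1$. We also have $\dd\varphi_i/\dd Z\ll c\,\varphi_{i+1}$ and $\varphi_{i+1}\ll c\,\dd\varphi_i/\dd Z$.

\medskip\noindent(i) The Leibniz rule gives $[fg]\ll c[f][g]$. The coefficient of $Z^n$ in $\varphi_i\varphi_j$ is
\begin{equation}
\sum_{p+q=n}(p+1)^{i-4}(q+1)^{j-4}\,.
\end{equation}
Let $i\leqslant\min(j,2)$. The terms with $q\geqslant p$ sum to at most $c(n+1)^{j-4}\sum_p(p+1)^{-2}$. Each term with $p>q$ is at most the term with $p$ and $q$ exchanged. Hence $\varphi_i\varphi_j\ll c\,\varphi_j$. For general $i,j$, use $(p+1)^i(q+1)^j\leqslant(n+1)^{i+j}$ and the case $i=j=0$.

\medskip\noindent(ii) Normalize the supremum to $1$. The coefficient of $Y^ks^j$ in $[f]$ is then at most
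\begin{equation}
\Bigl(1+\frac T4\Bigr)^k\Bigl(\frac4{3\sigma}\Bigr)^j\leqslant\vartheta^{k+j}\Bigl(2+\frac T4\Bigr)^k\Bigl(\frac2\sigma\Bigr)^j\,,\qquad \vartheta=\max\Bigl(\frac23,\frac{4+\tau}{8+\tau}\Bigr)<1\,.
\end{equation}
The claim follows from $\vartheta^n\leqslant c(n+1)^{-4}$. For $x$ and $E^{\pm1}$ the sum in (ii) is at most $c(1+\tau)$, because $|b|\leqslant T/4$.

\medskip\noindent(iii) We have $\p_x=E^2\p_y$ and $1/x=E/y$. Also $[\p_yf]=\p_Y[f]$, and $[f/y]\ll\p_Y[f]$ when $f=\cO(y)$. The rotation generators satisfy $\sum_i\xi_i^a\xi_i^b=\gamma^{ab}$ and $\sum_i\xi_i^aD_b\xi_i^c=0$, so $D_af=\sum_i\xi_{ia}\cL_if$ for every tensor. Since $D_a$ commutes with the $\cL_i$, this gives $|Df|_j\leqslant c|f|_{j+1}$, that is, $[Df]\ll c\,\p_s[f]$. Now use $\p_YZ\leqslant2+\tau/4$ and $\p_sZ=2/\sigma$.

\medskip\noindent(iv) In the variable $y$,
\begin{equation}
J_pf=E^{-p}\,y^p\int_0^y\dd y\;y^{-p}E^{p-2}f\,.
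\end{equation}
The powers of $E$ are controlled by (i) and (ii). The remaining operator sends $y^k$, $k\geqslant p$, to $y^{k+1}/(k+1-p)$, so it is majorized by $(p+1)\int_0^Y\dd Y$. Finally,
\begin{equation}
\int_0^Y\dd Y\,\frac{\dd\varphi_i}{\dd Z}\ll\frac12\varphi_i(Z)\,,\qquad \int_0^u\dd u\,\frac{\dd\varphi_i}{\dd Z}\ll\frac T\kappa\,\varphi_i(Z)\,,
\end{equation}
because the terms subtracted at the lower limits have nonnegative coefficients. \hfill$\square$

\section{Inverse of the stationary operator}\label{app:stat}

For $Z=2Y+2s/\sigma$, the coefficient of $Y^ks^j$ in $\varphi_i(Z)$ is
\begin{equation}
w^{(i)}_{kj}=\binom{k+j}j2^k\Bigl(\frac2\sigma\Bigr)^j(k+j+1)^{i-4}\,.
\end{equation}
These weights obey
\begin{equation}\label{ratios}
\frac{w^{(1)}_{k+1,j}}{w^{(0)}_{kj}}\leqslant\frac{2(k+j+1)^2}{k+1}\,,\qquad \frac{w^{(0)}_{k,j+1}}{w^{(0)}_{kj}}\geqslant\frac1{8\sigma}\,.
\end{equation}
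Let $\|f\|_{\cB_1}=1$, let $f/x$ satisfy~\eqref{cone}, and put $g=\mathcal A^{-1}f$. Harmonics of different degrees are orthogonal and are preserved by the $\cL_i$. So~\eqref{eig} gives
\begin{equation}
\frac{|g_k|_j}{j!}\leqslant\frac{4(\ell_0+1)}k\,w^{(1)}_{k+1,j}\,.
\end{equation}
For $j\leqslant\lceil8\sigma k\rceil$, the first inequality in~\eqref{ratios} bounds this by $c\,w^{(0)}_{kj}$, with $c$ depending only on $\sigma$ and $\ell_0$. For $j\geqslant\lceil8\sigma k\rceil$, we use that $g_k$ contains only degrees below $k$:
\begin{equation}
\frac{|g_k|_{j+1}}{(j+1)!}\leqslant\frac k{j+1}\,\frac{|g_k|_j}{j!}\leqslant\frac1{8\sigma}\,\frac{|g_k|_j}{j!}\,.
\end{equation}
The second inequality in~\eqref{ratios} then extends the bound to all $j$. Hence $\|g\|_{\cB_0}\leqslant c$.

\end{document}
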